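\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TVs}{\operatorname{TV}_{\mathrm{sym}}}

\title{Beyond Convexity: Square-root acceleration of Metropolis-adjusted\\ randomized Hamiltonian Monte Carlo for interacting gases}
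\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square-root speed-up of Hamiltonian Monte Carlo is known for convex
potentials, and for potentials whose negative curvature is at most of the
order of the spectral gap. In a fluid the ratio of these two quantities
diverges with the size of the system. We prove that the speed-up holds
nevertheless. Take $N$ particles in a periodic box of side $L$, in any
dimension, with a smooth repulsive pair potential of finite range, at a fixed
low density or a fixed high temperature. From a warm start,
Metropolis-adjusted HMC with random durations of order $L$ equilibrates the
unlabeled configuration in $L^{o(1)}$ transitions. With an integrator of order
$p$ this takes $L^{1+o(1)}N^{1/(2p)+a}$ force evaluations, for any $a>0$.
Exact HMC needs integration time of order $L$, and overdamped Langevin
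dynamics and reversible local moves need order $L^2$. So the dynamical
exponent of HMC for the gas is one. The proof bounds the variance of a
symmetric observable by a negative Sobolev norm of its gradient. Convexity is
replaced by translation invariance and by the symmetry under exchange of two
particles.
\end{abstract}

\section{Introduction}

Consider $N$ particles in a periodic box of side $L$ in $\R^d$, at a fixed
density $\rho=N/L^d$. They interact through a smooth repulsive pair potential
$\varphi$ of finite range, and their Gibbs measure is $\mu\propto e^{-U}$ with
$U(x)=\sum_{i<j}\varphi(x_i-x_j)$. We show that, at low density or high
temperature, Metropolis-adjusted Hamiltonian Monte Carlo (HMC) with durations
uniform on $[0,L]$ and an integrator of order $p$ equilibrates the unlabeled
configuration from a warm start after
\begin{equation}\label{intro:cost}
 L^{1+o(1)}\,N^{1/(2p)+a}
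\end{equation}
evaluations of $\nabla U$, for any $a>0$ (Theorem~\ref{thm:main} and
Corollary~\ref{cor:cost}). Overdamped Langevin dynamics needs time of order
$L^2$, and every reversible chain of local one-particle moves needs order
$L^2$ sweeps (Theorem~\ref{thm:lower}).

The role of the condition number is played here by $L^2$, so
\eqref{intro:cost} is a square-root bound. Such bounds are known for convex
$U$, for exact HMC \cite{LW,MSSW} and for the adjusted algorithm \cite{BR}. If
$\nabla^2U\succeq-K I$ and the Poincar\'e constant is $1/m$, the available
bound on the relaxation time of exact HMC is of order $m^{-1/2}+K^{1/2}/m$
\cite{LW,EL}. In the gas, $m=O(L^{-2})$, while a single colliding pair
produces negative curvature of order one. That bound is then at best $L^2$,
and gives no acceleration. Yet HMC was designed for non-convex many-body
systems \cite{DKPR,MHF}, and it is in such systems that one most wants to know
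whether the acceleration survives.

\paragraph*{Main results}
Theorem~\ref{thm:main} gives total variation error $L^{-A}$ after $L^{o(1)}$
transitions, from any initial density whose $L^2(\mu)$ norm is at most $L^A$.
For velocity Verlet, \eqref{intro:cost} is $L^{3/2}$ in the plane and
$L^{7/4}$ in space, up to an arbitrarily small power. Both are below $L^2$. As
the order grows, the cost approaches $L$, and Theorem~\ref{thm:lower} shows
that even exact HMC needs integration time of order $L$. In the language of
statistical physics, the dynamical exponent of HMC for the gas is $z=1$.

The density and temperature are fixed as $L\to\infty$. One trajectory
therefore contains of order $L$ collisions per particle, and the system is not
close to free motion on this time scale. One expects a tagged particle to
diffuse, and density fluctuations to travel as sound. This is why the theorem
is stated for the unlabeled configuration.

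The result concerns the dynamics of HMC. It is not a new complexity bound for
the sampling problem: at these densities, a chain that may relocate a particle
anywhere in the box mixes in $O(N\log N)$ moves (see \cite{KMM} and
Lemma~\ref{lem:dob}). We do not treat hard cores, dense phases or cold starts.

\subsection{Contributions}

We know of no earlier proof of square-root acceleration for a continuum
particle system at positive density in dimension two or higher. The proof has
three ingredients.

The first is a criterion for acceleration that involves no dynamics and no
convexity (Proposition~\ref{prop:dyn}). The Dirichlet form of the adjusted
chain controls the pairing of $\nabla f$ with every vector field whose
\emph{derivatives} are square integrable, even if the field itself is of size
$L$. It remains to prove an inequality of Ne\v cas type \cite{Necas}, which
bounds the variance of $f$ by this negative Sobolev norm of $\nabla f$
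(Proposition~\ref{prop:necas}).

The second is an exchange inequality (Lemma~\ref{lem:exchange}). Translation
invariance makes the curvature term in Bochner's formula a quadratic form in
the differences $\nabla_iu-\nabla_ju$. For symmetric $u$, such a difference
changes sign when the two particles are exchanged, so it is bounded by second
derivatives of $u$. Weak negative curvature is then absorbed by the Hessian
term of the same formula, with no lower-order remainder.

The third removes the weakness assumption. Adding noise of polylogarithmic
range to every position turns the gas into one with weak long-range
interactions, to which the exchange argument applies
(Proposition~\ref{prop:smooth}). We solve the divergence equation there, and
carry the solution back by moving nearby particles together.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Write $\cN(f)$ for the negative norm and $Y$ for the noisy configuration.

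\emph{Dynamics.} We follow the observable $v\cdot\xi(x)$ along a numerical
trajectory. This bounds $\cN(f)^2$ by the Dirichlet form. Only approximate
conservation of energy is needed, so the numerical trajectory may be far from
the exact one.

\emph{Small scales.} Bochner's formula with a crude curvature bound controls
$f-\E[f\mid Y]$. This step is diffusive, but only up to the range of the
noise, and it costs a factor $L^{o(1)}$.

\emph{Large scales.} The variance of $\E[f\mid Y]$ is controlled by the field
carried back from the smoothed gas. The error in this transfer is paired only
with $f-\E[f\mid Y]$, which has already been estimated.

\subsection{Relation to \emph{Breaking Resonance}}

Bou-Rabee \cite{BR} proves a square-root bound for Metropolis-adjusted
randomized HMC on strongly log-concave targets. We keep the architecture of
that paper: a reversible position kernel, an energy estimate along
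trajectories, and a weak Poincar\'e inequality applied to a truncated warm
start. The relative-entropy contraction of \cite{MSSW}, on which it rests,
uses convexity and is not available here. Propositions~\ref{prop:dyn}
and~\ref{prop:necas} take its place. Our sampler holds with probability $1/2$,
and it takes one partial step where \cite{BR} rounds the duration.

\subsection{Related work}

Acceleration for kinetic Langevin dynamics and randomized HMC in $L^2$ is due
to Cao, Lu and Wang \cite{CLW,LW}, building on \cite{AAMN}. Eberle and
L\"orler \cite{EL} prove that these processes are optimal lifts when the
negative curvature is of the order of the gap. All these works solve a
space-time divergence equation with bounds on derivatives.
Proposition~\ref{prop:dyn} is a static version of that idea, adapted to the
adjusted chain. Other accelerated algorithms for log-concave targets are given
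in \cite{PP,CCLZ}.

In physics, $z=1$ is classical for free fields \cite{KP}. Krauth
\cite{Krauth} compares HMC with event-chain algorithms on the harmonic chain.
The exponent can change with interactions: see \cite{LS} for evidence of
diffusive scaling in an interacting field theory. The step size
$N^{-1/(2p)}$ is the one predicted in \cite{CG}, and established for Verlet on
product targets in \cite{BPRSS}. Spectral gaps of order $L^{-2}$ for
reversible conservative dynamics are proved in \cite{LY,BCDP}.

Separating scales by conditioning is standard in the study of functional
inequalities \cite{GOVW,BB}. The exchange inequality has the same mechanism as
the local exclusion inequality for fermions of Dyson and Lenard \cite{DL}.

\subsection{Organization of the paper}

Section~\ref{sec:setting} states the results, and Section~\ref{sec:proof}
deduces Theorem~\ref{thm:main} from two propositions.
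Section~\ref{sec:equilibrium} collects equilibrium estimates.
Section~\ref{sec:dyn} proves Proposition~\ref{prop:dyn}, and
Sections~\ref{sec:smooth} and~\ref{sec:necas} prove
Proposition~\ref{prop:necas}. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}.

\section{Setting and main results}\label{sec:setting}

\subsection{Assumptions and notation}

Fix $d\ge1$, $\rho>0$ and $\varphi:\R^d\to\R$. The inverse temperature is
absorbed in $\varphi$. Put $b_\varphi=\int_{\R^d}(1-e^{-\varphi})$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} $\varphi$ is $C^\infty$, even and nonnegative, and vanishes
outside the unit ball.
\item\label{A2} $\rho\,b_\varphi\le c_d$, where $c_d\in(0,1/8]$ is a constant,
depending only on $d$, that is fixed by the proof.
\end{enumerate}
Since $b_\varphi$ is at most the volume of the unit ball, \ref{A2} holds at
all temperatures below a density threshold that does not depend on $\varphi$.
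Since $b_\varphi\le\int\varphi$, it also holds at any density when the
temperature is high enough.

Let $L=(N/\rho)^{1/d}$ and $\T=(\R/L\mathbb Z)^d$. On $\T^N$ and
$\T^N\times\R^{dN}$ define
\[
 U(x)=\sum_{i<j}\varphi(x_i-x_j),\quad \mu\propto e^{-U},\qquad
 H(x,v)=U(x)+\tfrac12|v|^2,\quad \Pi\propto e^{-H}.
\]
A function or set is \emph{symmetric} if it is invariant under permutations of
the particles. We write $\TVs$ for total variation restricted to symmetric
sets, that is, between the laws of the unlabeled configurations. Matrices
carry the Hilbert-Schmidt norm, and $\|\cdot\|_r$ is the $L^r$ norm under the
probability measure in use.

Throughout, $N$ is large. Constants $C,c$ may depend on all the fixed data,
whereas $C_d$ depends only on $d$. The symbol $\Lambda$ denotes a quantity
between $1$ and $L^{o(1)}$, and $\eta$ a quantity that is $O(L^{-q})$ for
every $q$. These symbols may change from line to line, and never depend on the
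function being estimated. An event of probability at most $\eta$ is
\emph{negligible}.

\subsection{Metropolis-adjusted randomized HMC}

A \emph{splitting integrator} $\Psi_t$ is a palindromic composition of
finitely many drifts $(x,v)\mapsto(x+\alpha tv,v)$ and kicks
$(x,v)\mapsto(x,v-\beta t\nabla U(x))$, with fixed real coefficients. It has
order $p$ if, for every smooth potential, it agrees with the Hamiltonian flow
up to $O(t^{p+1})$. Velocity Verlet has order $2$, and integrators of every
even order exist \cite{Yoshida}.

\begin{algorithm}[Metropolis-adjusted randomized HMC]\label{alg}
From the position $X$, stay at $X$ with probability $1/2$. Otherwise proceed as
follows.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \textbf{Randomization.} Draw $V\sim N(0,I_{dN})$ and $\tau$ uniform on
$[0,L]$. Write $\tau=Jh+s$ with $J$ an integer and $0\le s<h$.
\item \textbf{Integration.} Obtain $(X',V')$ from $(X,V)$ by applying
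$\Psi_s\circ\Psi_h^J$ or $\Psi_h^J\circ\Psi_s$, each with probability $1/2$.
\item \textbf{Metropolis test.} Move to $X'$ with probability
$1\wedge e^{H(X,V)-H(X',V')}$, and otherwise stay at $X$.
\end{enumerate}
\end{algorithm}
Let $P$ be the transition kernel. \emph{Exact HMC} uses the Hamiltonian flow
for time $\tau$ in step 2.

\subsection{Mixing and gradient complexity}

\begin{theorem}[Mixing from a warm start]\label{thm:main}
Assume \ref{A1} and \ref{A2}. Fix $a,A>0$ and a splitting integrator of order
$p\ge2$, and let $h=N^{-1/(2p)-a}$. There is $n_L=L^{o(1)}$ such that, for all
large $N$, all $n\ge n_L$ and all initial laws with
$\|d\mu_0/d\mu\|_{L^2(\mu)}\le L^A$,
\[
 \TVs(\mu_0P^n,\mu)\le L^{-A}.
\]
The same holds for exact HMC.
\end{theorem}

A transition uses at most $C(1+L/h)$ gradients, which gives the following.

\begin{corollary}[Gradient complexity]\label{cor:cost}
The accuracy in Theorem~\ref{thm:main} is reached with
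$L^{1+o(1)}N^{1/(2p)+a}$ evaluations of $\nabla U$. In particular, for every
$a'>0$ there is a splitting integrator for which $L^{1+a'}$ evaluations
suffice when $N$ is large. For exact HMC, the total integration time is
$L^{1+o(1)}$.
\end{corollary}

\subsection{Lower bounds}

\begin{theorem}[Ballistic and diffusive lower bounds]\label{thm:lower}
Assume \ref{A1} and \ref{A2}. There is $c>0$ and, for all large $N$, an initial
law $\mu_0\le2\mu$ from which reaching $\TVs$ distance $c$ from $\mu$ requires
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item expected integration time at least $cL$, for exact HMC with independent
durations of any law;
\item time at least $cL^2$, for the diffusion
$dX_t=-\nabla U(X_t)\,dt+\sqrt2\,dB_t$;
\item at least $cNL^2$ steps, for any $\mu$-reversible chain that moves one
particle by at most a unit distance in each step.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

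For a smooth vector field $\xi=(\xi_1,\dots,\xi_N)$ on $\T^N$, put
$\dv_\mu\xi=\dv\xi-\nabla U\cdot\xi$ and
\begin{equation}\label{eq:norm}
 \|\xi\|_*^2=\E_\mu\Bigl[(\dv_\mu\xi)^2+|D\xi|^2+L^{-2}|\xi|^2
   +\sum_{i<j:\ |x_i-x_j|\le2}|\xi_i-\xi_j|^2\Bigr].
\end{equation}
We call the last sum the \emph{strain} of $\xi$. The negative norm is
\[
 \cN(f)=\sup\{\E_\mu[f\dv_\mu\xi]:\ \|\xi\|_*\le1\}.
\]
It is a seminorm, and $\cN(f)^2\le\Var_\mu f$. Let
$\cE_P(f)=\langle f,(I-P)f\rangle_\mu$, and set $\delta=N^{-ap/2}$.

\begin{proposition}[The Dirichlet form controls the negative norm]\label{prop:dyn}
Under the assumptions of Theorem~\ref{thm:main}, $P$ is $\mu$-reversible, and
every measurable $f$ with $|f|\le1$ satisfies
\[
 \cN(f)^2\le C\,\cE_P(f)+C\delta^2\Var_\mu f+\eta.
\]
\end{proposition}

\begin{proposition}[Ne\v cas inequality for the gas]\label{prop:necas}
Assume \ref{A1} and \ref{A2}. Every symmetric measurable $f$ with $|f|\le1$
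satisfies
\[
 \Var_\mu f\le\Lambda\,\cN(f)^2+\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Lambda\delta^2\to0$, the two propositions give
\begin{equation}\label{eq:wpi}
 \Var_\mu f\le\Lambda\,\cE_P(f)+\eta\|f\|_\infty^2
 \qquad\text{for all bounded symmetric }f.
\end{equation}
We conclude by the usual argument for weak Poincar\'e inequalities
\cite{ALPW,BR}. The kernel $P$ commutes with permutations, so we may replace
the initial density by its symmetrization $g$. Then $\|g\|_2\le L^A$. Put
$g_0=\min\{g,L^{4A}\}$, so that $\|g-g_0\|_1\le L^{-2A}$, and put
$V_n=\Var_\mu(P^ng_0)$. The holding step makes $P$ positive semidefinite, so
\eqref{eq:wpi} gives
\[
 V_{n+1}\le V_n-\cE_P(P^ng_0)\le(1-1/\Lambda)V_n+\eta.
\]
Hence $V_n\le\eta$ for $n\ge\Lambda\log^2L$. For such $n$,
$\|P^ng-1\|_1\le V_n^{1/2}+2L^{-2A}\le L^{-A}$.
\end{proof}

\section{Equilibrium estimates}\label{sec:equilibrium}

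The first lemma is a standard application of path coupling \cite{BD}. Write
$x_{-i}$ for all coordinates except the $i$th.

\begin{lemma}[Resampling one particle]\label{lem:dob}
Let $p_1,\dots,p_N$ be probability densities on $\T$, bounded by $\beta$.
Suppose that the support of each is within distance one of at most $D$ of the
supports, and that $b_\varphi\beta D\le1/8$. Under the law proportional to
$e^{-U(x)}\prod_ip_i(x_i)$, the conditional density of $x_i$ given $x_{-i}$ is
at most $2p_i$, and
\[
 \Var g\le2\sum_i\E\Var(g\mid x_{-i}).
\]
\end{lemma}

\begin{proof}
For any set $I$ of other particles,
\[
 \int p_i(y)\prod_{j\in I}e^{-\varphi(y-x_j)}\,dy\ge1-b_\varphi\beta D\ge\tfrac12.
\]
This gives the density bound, also when a particle is left out. Suppose $x$
and $x'$ differ only at $j$, and let $i\ne j$. Each of the two conditional
laws of particle $i$ is within total variation $2\beta b_\varphi$ of the
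conditional law with particle $j$ left out. The two laws coincide unless the
supports of $p_i$ and $p_j$ are within distance one. Their distances therefore
sum over $i$ to at most $4\beta b_\varphi D\le1/2$.

It follows that resampling a uniformly chosen particle contracts the Hamming
distance by a factor $1-1/(2N)$ in expectation. Every bounded function is
Lipschitz for this distance, so its iterates converge to its mean at that
geometric rate. The kernel is self-adjoint, so its spectral gap is at least
$1/(2N)$. This is the stated inequality.
\end{proof}

By \ref{A2}, the lemma applies to $\mu$ with $p_i=L^{-d}$ and $D=N$. In
particular, any $n$ particles have joint density at most $(2L^{-d})^n$, and
for every Borel $B\subseteq\T$,
\begin{equation}\label{eq:count}
 \mu(B\text{ contains at least $n$ particles})\le(2\rho|B|)^n/n!.
\end{equation}
Put $n_*=\log L/\sqrt{\log\log L}$. Let $\cX$ be the set of configurations in
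which each ball of radius $3$ contains at most $n_*$ particles. By
\eqref{eq:count} and a covering, $\cX^c$ is negligible. Note that
$e^{Cn_*}=L^{o(1)}$.

The next lemma is the moment argument of Aida and Stroock \cite{AS}.

\begin{lemma}[Fluctuations]\label{lem:mom}
Let $S$ be a function on phase space with finite moments under $\Pi$, and let
$S^{(i)}$ be its value after $(x_i,v_i)$ is resampled from its conditional
law. Suppose that, for each $r$, $\|S-S^{(i)}\|_r$ is bounded uniformly in $i$
and $N$. Then $\|S-\Pi S\|_r\le C_r\sqrt N$ for each $r$.
\end{lemma}

\begin{proof}
Assume $\Pi S=0$. Lemma~\ref{lem:dob} and tensorization give
$\Var g\le\sum_i\E(g-g^{(i)})^2$. Taking $g=S$ settles $r=2$. Taking
$g=|S|^r$ and using H\"older's inequality gives
\[
 \|S\|_{2r}^{2r}\le\|S\|_r^{2r}+C_rN\|S\|_{2r}^{2r-2}.
\]
The claim follows by induction over powers of two.
\end{proof}

For a smooth law $\pi\propto e^{-W}$ on $\T^N$, let
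$\cL_\pi=\Delta-\nabla W\cdot\nabla$. Bochner's formula is
\begin{equation}\label{eq:bochner}
 \|\cL_\pi u\|_2^2=\|\nabla^2u\|_2^2+\E_\pi[\nabla u\cdot\nabla^2W\,\nabla u].
\end{equation}
The following lemma lets us discard crowded configurations in this formula.

\begin{lemma}[Exceptional sets]\label{lem:bad}
If $u$ is smooth and $|\nabla^2W|$, $|u|$ and $|\cL_\pi u|$ are at most $L^C$,
then $\|\nabla u\|_4\le L^{C'}$. Hence $\E_\pi[\one_B|\nabla u|^2]\le\eta$ for
every negligible $B$.
\end{lemma}

\begin{proof}
The identity $\|\nabla u\|_2^2=-\E_\pi[u\cL_\pi u]$ and \eqref{eq:bochner}
bound $\|\nabla^2u\|_2$ by a power of $L$. Integration by parts gives
\begin{align*}
 \|\nabla u\|_4^4
 &=-\E_\pi\bigl[u\,(|\nabla u|^2\cL_\pi u+2\nabla u\cdot\nabla^2u\,\nabla u)\bigr]\\
 &\le\|u\|_\infty\|\nabla u\|_4^2\,(\|\cL_\pi u\|_2+2\|\nabla^2u\|_2).
\end{align*}
The second claim follows by Cauchy-Schwarz.
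\end{proof}

\section{The Dirichlet form and the negative norm}\label{sec:dyn}

\subsection{Reversibility}

Let $\mathsf R(x,v)=(x,-v)$. Each $\Psi_t$ preserves volume, and
$\mathsf R\Psi_t\mathsf R=\Psi_t^{-1}$ because the composition is palindromic.
Hence
\begin{equation}\label{eq:reverse}
 (\Psi_s\circ\Psi_h^J)^{-1}=\mathsf R\circ\Psi_h^J\circ\Psi_s\circ\mathsf R.
\end{equation}
Adjoin to $(x,v)$ the fair bit that selects the order in step 2. Integrating,
flipping the momentum and flipping the bit is then a volume-preserving
involution. The Metropolis rule for such an involution is reversible, so $P$
is reversible.

\subsection{Energy control}

We use the modified Hamiltonian of a splitting method
\cite[Chapters~III and~IX]{HLW}. For each $q\ge p$ there are functions
$H_p,\dots,H_q$, each a fixed linear combination of iterated Poisson brackets
of $U$ and $|v|^2/2$, such that
\begin{equation}\label{eq:bch}
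 \widetilde H_t=H+\sum_{r=p}^qt^rH_r
 \quad\text{satisfies}\quad
 \widetilde H_t\circ\Psi_t-\widetilde H_t=O(t^{q+1})\quad(t\to0).
\end{equation}
Fix $q$ so large that $NLh^q\le\delta^2$.

Each $H_r$ is a sum over tuples of at most $C$ particles that are connected by
distances at most one. Each summand is a product of derivatives of $\varphi$
and of velocity components. The terms involving a given particle have a sum
with bounded moments of all orders, by \eqref{eq:count}. So
Lemma~\ref{lem:mom} applies to $H_r$, and the complement of
\[
 \cK=\Bigl\{x\in\cX,\ \ \max_i|v_i|\le\log L,\ \
   \max_{p\le r\le q}|H_r-\Pi H_r|\le N^{1/2+ap/4}\Bigr\}
\]
is negligible.

\begin{lemma}[One step]\label{lem:step}
Let $z\in\cK$ and $(x(t),v(t))=\Psi_tz$ for $0\le t\le h$. Then
\[
 \dot x_i=v_i+e_i,\qquad \dot v_i=-\nabla_iU(x)+\sum_je_{ij},
 \qquad |e_i|,|e_{ij}|\le\Lambda h^p.
\]
Here $e_{ji}=-e_{ij}$. For each $i$ at most $n_*$ of the $e_{ij}$ are nonzero,
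and these have $|x_i(t)-x_j(t)|\le2$. The time derivatives of $H$ and $H_r$
along this curve are at most $\Lambda N$, and
$|\widetilde H_t(\Psi_tz)-\widetilde H_t(z)|\le\Lambda Nh^{q+1}$.
\end{lemma}

\begin{proof}
Induct over the kicks and drifts that make up $\Psi_t$. Every particle moves
by at most $\Lambda h=o(1)$. So only pairs initially within distance $3/2$
interact, and each particle has at most $n_*$ partners. The same induction
bounds by $\Lambda$ the $t$-derivatives, up to any fixed order, of the
intermediate positions and velocities of each particle. This gives the bounds
on the time derivatives of $H$ and $H_r$. With \eqref{eq:bch} and Taylor's
formula it gives the last bound.

Since the method has order $p$, the defects $\dot x_i-v_i$ and
$\dot v_i+\nabla_iU(x)$ are $O(t^p)$. Taylor's formula gives the bound on
$e_i$. The second defect is a sum over the partners $j$ of $i$. Its $j$th term
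collects the forces between $i$ and $j$, and changes sign when $i$ and $j$ are
interchanged. Subtract from each term its Taylor polynomial of degree $p-1$ at
$t=0$. This leaves the sum unchanged, and defines $e_{ij}$.
\end{proof}

A sequence of steps defines a continuous trajectory $Z_t$, which follows
$u\mapsto\Psi_uz$ during a step that starts at $z$. For each $t$, the map
$Z_0\mapsto Z_t$ is a volume-preserving bijection.

\begin{lemma}[Energy control]\label{lem:energy}
Fix $s\in[0,h]$, and take one step of size $s$ followed by steps of size $h$.
For $Z_0$ outside a set of $\Pi$-measure at most $\eta$, uniformly in $s$, all
steps up to time $L$ start in $\cK$, and $|H(Z_t)-H(Z_0)|\le\delta$ for
$0\le t\le L$.
\end{lemma}

\begin{proof}
Choose a grid of at most $L^C$ times in $[0,L]$ that contains the starting
times of the steps and has mesh at most $\delta^2/N$. Suppose the trajectory
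is in $\cK$ at all grid times up to the grid time $t$. Divide $[0,t]$ into the
first step, the complete steps of size $h$, and an incomplete step. On each of
these three parts, Lemma~\ref{lem:step} controls the change of a modified
Hamiltonian. Therefore
\[
 |H(Z_t)-H(Z_0)|\le6\sum_{r=p}^qh^rN^{1/2+ap/4}+\Lambda NLh^q\le\delta/2,
\]
where we used $h^p\sqrt N=\delta^2$. By Lemma~\ref{lem:step} again, the bound
$\delta$ holds until the next grid time.

So the energy has changed by at most $\delta$ at the first grid time at which
the trajectory is outside $\cK$. By volume preservation, a given grid time is
this first time with probability at most $e^\delta\Pi(\cK^c)$. Sum over the
grid.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dyn}}

Subtract the mean from $f$, so that $\mu f=0$ and $|f|\le2$. Let
$Z_t=(X_t,V_t)$ be the trajectory with all steps of size $h$. Let $\cS$ be the
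good set of initial points in Lemma~\ref{lem:energy}, for $s=0$, and let $\E'$
denote integration over $Z_0$ against $\one_\cS\Pi$. Put
\[
 D_t^2=\E'(f(X_t)-f(X_0))^2,\qquad \epsilon_t=D_t+\delta\|f\|_2+\eta.
\]
With probability $1/4$ the algorithm proposes $Z_\tau$, and on $\cS$ it accepts
with probability at least $e^{-\delta}$. Hence
\begin{equation}\label{eq:dir}
 \cE_P(f)\ge\frac{e^{-\delta}}{8L}\int_0^LD_t^2\,dt.
\end{equation}

\emph{Step 1: approximate stationarity.}
The image of $\one_\cS\Pi$ under $Z_t$ has a density with respect to $\Pi$. It
lies in $[e^{-\delta},e^\delta]$ on $Z_t(\cS)$ and vanishes elsewhere. By
\eqref{eq:reverse} and Lemma~\ref{lem:energy}, the inverse of $Z_t$ changes the
energy by at most $\delta$ outside a negligible set. So
$\Pi(Z_t(\cS^c))\le\eta+e^\delta\Pi(\cS^c)\le\eta$. Replacing $f(X_0)$ by
$f(X_t)$ and using Cauchy-Schwarz twice, we obtain for all $K\in L^2(\Pi)$
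\begin{equation}\label{eq:stat}
 \bigl|\E'[f(X_0)K(Z_t)]-\Pi(fK)\bigr|\le C\epsilon_t\|K\|_2.
\end{equation}

\emph{Step 2: the test function.}
Let $\|\xi\|_*\le1$ and $G(x,v)=v\cdot\xi(x)$. The derivative of $G$ along the
Hamiltonian flow is
\[
 G'=\dv_\mu\xi+(v\cdot D\xi\,v-\tr D\xi).
\]
Integrating over the Gaussian velocity gives
\[
 \Pi(fG)=0,\qquad \Pi(fG')=\E_\mu[f\dv_\mu\xi],\qquad
 \|G\|_2\le L,\qquad\|G'\|_2\le\sqrt2.
\]
On $\cS$, Lemma~\ref{lem:step} gives $\frac d{dt}G(Z_t)=G'(Z_t)+R_t$, with
\[
 R_t=\sum_ie_i\cdot\nabla_{x_i}G+\sum_{i<j}e_{ij}\cdot(\xi_i-\xi_j).
\]
The first sum is controlled by $\Pi|\nabla_xG|^2=\E_\mu|D\xi|^2$, and the
second by the strain. Thus $\E'R_t^2\le\Lambda Nh^{2p}\le\delta^2$.

\emph{Step 3: integration in time.}
An integration by parts in $t$ gives
\[
 \int_0^L(L-t)\,\E'\bigl[f(X_0)(G'(Z_t)+R_t)\bigr]\,dt
 =\int_0^L\E'\bigl[f(X_0)(G(Z_t)-G(Z_0))\bigr]\,dt.
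\]
By \eqref{eq:stat}, the left side is
$\frac12L^2\E_\mu[f\dv_\mu\xi]+O(L\int_0^L\epsilon_t\,dt)$ and the right side
is $O(L\int_0^L\epsilon_t\,dt)$. Therefore
$\cN(f)\le CL^{-1}\int_0^L\epsilon_t\,dt$, and \eqref{eq:dir} completes the
proof. For exact HMC the same argument applies, with $\cS$ the whole phase
space and $R_t=0$.\qed

\section{The smoothed gas}\label{sec:smooth}

Put $\ell=\log^2L$. Let $k$ be the probability density on $\R^d$ proportional
to $(1-|y|^2/\ell^2)_+^{10}$. It is log-concave, so its Poincar\'e constant is
at most $C\ell^2$. Moreover $|\nabla^rk|\le C_d\ell^{-d-r}$ for $r\le2$, and
$\int|\nabla\log k|^8k\le C$.

Draw $x\sim\mu$ and put $Y_i=x_i+\omega_i$, with independent $\omega_i$ of
density $k$. The law of $Y$ is $\nu\propto e^{-W}$, where
\[
 e^{-W(Y)}=\Xi(Y)=\int_{\T^N}e^{-U(x)}\prod_ik(x_i-Y_i)\,dx.
\]
The function $W$ is smooth and symmetric. The formula
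$\nabla^2W=\E[\nabla^2U\mid Y]-\Cov(\nabla U\mid Y)$ shows that
$|\nabla^2W|\le L^C$.

Write $i\sim j$ if $|Y_i-Y_j|\le5\ell$. Let $\bar n=2e^2\rho|B_{6\ell}|$, where
$B_{6\ell}$ is a ball of radius $6\ell$. For $b=1,2$, let $\cG_b$ be the set of
$Y$ for which every closed ball of radius $5\ell$ contains at most $b\bar n$
points. The bound \eqref{eq:count} also holds for $\nu$, so $\cG_1^c$ is
negligible. We have
\begin{equation}\label{eq:small}
 b_\varphi\ell^{-d}\bar n\le C_d\,\rho b_\varphi.
\end{equation}
We choose $c_d$ so that this quantity is small enough wherever it occurs
below. In particular, Lemma~\ref{lem:dob} applies to the conditional law of
$x$ given $Y\in\cG_1$, with $p_i=k(\cdot-Y_i)$.

\begin{proposition}[Second derivatives of symmetric functions]\label{prop:smooth}
Let $u$ be smooth and symmetric, with $|u|,|\cL_\nu u|\le L^3$. Then, under
$\nu$,
\begin{gather}
 \|\nabla^2u\|_2^2+L^{-2}\|\nabla u\|_2^2
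 +\E\sum_{i\sim j}|\nabla_iu-\nabla_ju|^2\le\Lambda\|\cL_\nu u\|_2^2+\eta,
 \label{eq:H2}\\
 \Var u\le CL^2\|\nabla u\|_2^2+\eta.\label{eq:PInu}
\end{gather}
\end{proposition}

\subsection{The exchange inequality}

\begin{lemma}[Conditional densities]\label{lem:flat}
Fix all but one or two coordinates of $Y$, and suppose that some choice of the
remaining coordinates gives a point of $\cG_1$. Then every choice gives a
point of $\cG_2$, and the conditional density of the remaining coordinates
varies by a factor at most $4$.
\end{lemma}

\begin{proof}
The first claim holds because $\bar n\ge2$. Let $\Xi(Y_{-i})$ be the integral
with particle $i$ left out. The ratio $\Xi(Y)/\Xi(Y_{-i})$ is an average of
\[
 \int k(y-Y_i)\prod_{j\ne i}e^{-\varphi(y-x_j)}\,dy
\]
over configurations with $|x_j-Y_j|\le\ell$. On $\cG_2$ this integral lies
between $1-2\bar n\|k\|_\infty b_\varphi\ge1/2$ and $1$. Apply this once for
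each remaining coordinate.
\end{proof}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Every smooth symmetric $u$ satisfies
\[
 \E_\nu\Bigl[\one_{\cG_1}\sum_{i\sim j}|\nabla_iu-\nabla_ju|^2\Bigr]
 \le C_d\,\ell^2\bar n\,\|\nabla^2u\|_2^2.
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and the other coordinates. The pairs with $i\sim j$ are
parametrized, with unit Jacobian, by $(Y_i,Y_j)=(y+r/2,\,y-r/2)$, where
$y\in\T$ and $|r|\le5\ell$. By symmetry, $u$ is even in $r$. So
$w=\nabla_iu-\nabla_ju=2\nabla_ru$ is odd in $r$, and has mean zero on the
ball. The Poincar\'e inequality on the ball gives
$\int|w|^2dr\le C_d\ell^2\int|\nabla_rw|^2dr$. Write
$u_{ij}=\nabla_i\nabla_ju$. By Lemma~\ref{lem:flat},
\[
 \E\bigl[\one_{\cG_1}\one_{i\sim j}|w|^2\bigr]
 \le C_d\ell^2\,\E\bigl[\one_{\cG_2}\one_{i\sim j}
   (|u_{ii}|^2+|u_{ij}|^2+|u_{jj}|^2)\bigr].
\]
Sum over pairs. On $\cG_2$, each index has at most $2\bar n$ neighbors.
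\end{proof}

\subsection{Curvature}

\begin{lemma}[Curvature is bounded by differences]\label{lem:curv}
For $Y\in\cG_1$ and $\xi\in\R^{dN}$,
\[
 |\xi\cdot\nabla^2W(Y)\,\xi|\le C_d\,b_\varphi\ell^{-d-2}
 \sum_{i\sim j}|\xi_i-\xi_j|^2.
\]
\end{lemma}

\begin{proof}
We use a polymer expansion, in which every term is translation invariant.

\emph{Step 1: activities.}
Put $\mathsf m_{ij}=e^{-\varphi(x_i-x_j)}-1$, and expand
$e^{-U}=\prod_{i<j}(1+\mathsf m_{ij})$. This writes $\Xi$ as the sum of
$\prod_S\zeta_S$ over families of disjoint sets $S\subseteq\{1,\dots,N\}$ with
$|S|\ge2$, where
\[
 \zeta_S(Y)=\int\Bigl(\sum_{\Gamma}\prod_{ij\in\Gamma}\mathsf m_{ij}\Bigr)
 \prod_{i\in S}k(x_i-Y_i)\,dx_i
\]
and $\Gamma$ runs over connected graphs on $S$. Since $\varphi\ge0$, Penrose's
inequality \cite{Penrose} bounds the absolute value of the sum over $\Gamma$ by
$\sum_T\prod_{ij\in T}|\mathsf m_{ij}|$, where $T$ runs over trees on $S$. Only
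trees whose edges all satisfy $i\sim j$ contribute to the integral. From now on
$T$ denotes such a tree, $|T|$ its number of edges, and
$D_T^2=\sum_{ij\in T}|\xi_i-\xi_j|^2$.

A common translation of the $Y_i$ leaves $\zeta_S$ unchanged. When
differentiating it along $\xi$, we may therefore replace $\xi_i$ by
$\xi_i-\xi_{i_0}$ for a fixed $i_0\in S$. This difference is at most
$|T|^{1/2}D_T$ for each tree on $S$. Differentiate the factors $k$, and
integrate over the vertices of the tree, starting from its leaves. Each edge
gives a factor $b_\varphi$, and the root gives the volume of a ball of radius
$\ell$. With $\alpha=C_db_\varphi\ell^{-d}$, we get
\[
 |\partial_\xi^r\zeta_S|\le\sum_{T\text{ on }S}\alpha^{|T|}(D_T/\ell)^r,
 \qquad r=0,1,2.
\]
Put $\varrho_S=2\sum_{T\text{ on }S}\alpha^{|T|}$ and
$\beta_S=\ell^{-2}\sum_{T\text{ on }S}\alpha^{|T|}D_T^2$, and discard the sets
with $\varrho_S=0$. By Cauchy-Schwarz,
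\begin{equation}\label{eq:act}
 |\zeta_S|\le\varrho_S/2,\qquad
 |\partial_\xi\zeta_S|^2\le\varrho_S\beta_S/2,\qquad
 |\partial^2_\xi\zeta_S|\le\beta_S.
\end{equation}
At most $(4\bar n)^n$ trees with $n$ edges contain a given vertex, and at most
$n(4\bar n)^{n-1}$ contain a given edge. By \eqref{eq:small} we may assume
$\alpha\bar n\le1/64$. Then, for every $i$,
\begin{equation}\label{eq:sums}
 \sum_{S\ni i}2^{|S|}\varrho_S\le1,\qquad
 \sum_S2^{|S|}\beta_S\le C_d\,\alpha\ell^{-2}\sum_{j\sim j'}|\xi_j-\xi_{j'}|^2.
\end{equation}

\emph{Step 2: analyticity.}
We use the induction of Gruber and Kunz \cite{GK}. Regard the $\zeta_S$ as
complex variables with $|\zeta_S|\le\varrho_S$. Let $\Xi_I$ be the sum over
families of subsets of $I$. For $i\in I$,
\[
 \Xi_I=\Xi_{I\setminus i}+\sum_{S:\ i\in S\subseteq I}\zeta_S\,\Xi_{I\setminus S}.
\]
Induction on $|I|$ and the first bound in \eqref{eq:sums} give
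$|\Xi_I|\ge\frac12|\Xi_{I\setminus i}|>0$. So the function
$R_S=\partial\log\Xi/\partial\zeta_S=\Xi_{S^c}/\Xi$ is analytic on this
polydisc and bounded by $2^{|S|}$.

Let $R_{SS'}=\partial R_S/\partial\zeta_{S'}$, which is symmetric in $S$ and
$S'$. At a point with $|\zeta_{S'}|\le\varrho_{S'}/2$ for all $S'$, apply
Cauchy's estimate in a direction whose entries have moduli $\varrho_{S'}/2$ and
suitable phases. This gives
$\sum_{S'}|R_{SS'}|\varrho_{S'}\le2^{|S|+1}$.

\emph{Step 3: the Hessian.}
By the chain rule,
\[
 \partial_\xi^2\log\Xi=\sum_SR_S\,\partial_\xi^2\zeta_S
 +\sum_{S,S'}R_{SS'}\,\partial_\xi\zeta_S\,\partial_\xi\zeta_{S'}.
\]
By \eqref{eq:act}, the first sum is at most $\sum_S2^{|S|}\beta_S$ in absolute
value. By symmetry and $2|st|\le s^2+t^2$, the second is at most
\[
 \sum_S\frac{|\partial_\xi\zeta_S|^2}{\varrho_S}\sum_{S'}|R_{SS'}|\varrho_{S'}
 \le\sum_S2^{|S|}\beta_S.
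\]
The second bound in \eqref{eq:sums} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}

Insert Lemmas~\ref{lem:curv} and~\ref{lem:exchange} in \eqref{eq:bochner}, and
use Lemma~\ref{lem:bad} on $\cG_1^c$. By \eqref{eq:small},
\[
 \|\cL_\nu u\|_2^2\ge(1-C_d\,\rho b_\varphi)\|\nabla^2u\|_2^2-\eta
 \ge\tfrac12\|\nabla^2u\|_2^2-\eta.
\]
This bounds the first term of \eqref{eq:H2}. Lemmas~\ref{lem:exchange}
and~\ref{lem:bad} then bound the third. As a function of $Y_i$, the gradient
$\nabla_iu$ has Lebesgue mean zero on $\T$. The Poincar\'e inequality on $\T$
and Lemma~\ref{lem:flat} give
$\E[\one_{\cG_1}|\nabla_iu|^2]\le CL^2\E|u_{ii}|^2$. With Lemma~\ref{lem:bad},
this bounds the second term.

For \eqref{eq:PInu}, regard $u(x+\omega)$ as a function of the independent
variables $x$ and $\omega$. Tensorization and Lemma~\ref{lem:dob} give
\[
 \Var u\le2\sum_i\E\Var(u\mid x_{-i},\omega)+\sum_i\E\Var(u\mid x,\omega_{-i})
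 \le3\sum_i\E\Var(u\mid Y_{-i}).
\]
The second inequality holds because both sets of conditioning variables
determine $Y_{-i}$. By Lemma~\ref{lem:flat} and the Poincar\'e inequality on
$\T$, each term on the right is at most $CL^2\E|\nabla_iu|^2+\eta$.\qed

\section{The Ne\v cas inequality}\label{sec:necas}

We now prove Proposition~\ref{prop:necas}. Both sides are continuous in
$L^2(\mu)$, so we may take $f$ smooth and symmetric with $|f|\le1$.
Expectations refer to the joint law of $(x,Y)$. Put
\[
 F(Y)=\E[f(x)\mid Y],\qquad\sigma^2=\Var F.
\]
Then $F$ is smooth and symmetric, $|F|\le1$, and
\begin{equation}\label{eq:split}
 \Var_\mu f=\|f-F\|_2^2+\sigma^2.
\end{equation}

\subsection{Small scales}

\begin{lemma}\label{lem:local}
We have $\|f-F\|_2^2\le\Lambda\,\cN(f)^2+\eta$.
\end{lemma}

\begin{proof}
Let $u=(1-\cL_\mu)^{-1}f$. It is smooth, and $|u|\le1$ by the maximum
principle, so $|\cL_\mu u|\le2$. Put
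\[
 E=-\E[f\cL_\mu u]=\|\nabla u\|_2^2+\|\cL_\mu u\|_2^2.
\]
On $\cX$, both $|\nabla u\cdot\nabla^2U\,\nabla u|$ and the strain of
$\nabla u$ are at most $Cn_*|\nabla u|^2$. Elsewhere the same holds with $N$ in
place of $n_*$. So \eqref{eq:bochner} and Lemma~\ref{lem:bad} give
$\|\nabla u\|_*^2\le\Lambda E+\eta$. Since $\dv_\mu\nabla u=\cL_\mu u$, we get
$E\le\cN(f)(\Lambda E+\eta)^{1/2}$, and therefore
$E\le\Lambda\cN(f)^2+\eta$.

Next, $f-u=-\cL_\mu u$, and Lemma~\ref{lem:dob} applies given $Y\in\cG_1$.
Hence
\[
 \|f-F\|_2^2\le2\|\cL_\mu u\|_2^2+2\,\E\Var(u\mid Y)
 \le2E+4\sum_i\E\Var(u\mid Y,x_{-i})+\eta.
\]
The conditional density of $x_i$ is proportional to
$k(\cdot-Y_i)\exp(-\sum_{j\ne i}\varphi(\cdot-x_j))$. Outside a negligible set
of $x_{-i}$, the sum lies between $0$ and $n_*\|\varphi\|_\infty$ everywhere.
A bounded perturbation of $k$ has a comparable Poincar\'e constant, which here
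is at most $C\ell^2e^{n_*\|\varphi\|_\infty}\le\Lambda$. So the last sum is at
most $\Lambda\|\nabla u\|_2^2+\eta\le\Lambda E+\eta$.
\end{proof}

\subsection{Large scales}

\begin{lemma}\label{lem:large}
We have $\sigma^2\le\Lambda\bigl(\cN(f)^2+\|f-F\|_2^2\bigr)+\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: the divergence equation for the smoothed gas.}
Let $\lambda=L^{-3}$ and $u=(\lambda-\cL_\nu)^{-1}F$. Then $u$ is smooth and
symmetric, $|u|\le L^3$ and $|\cL_\nu u|\le2$. The spectral theorem gives
$\|\cL_\nu u\|_2\le\sigma$ and $\|\nabla u\|_2^2\le\sigma^2/\lambda$. By
\eqref{eq:PInu}, $\Var(\lambda u)\le C\sigma^2/L+\eta$. Consequently
\begin{equation}\label{eq:main}
 -\E[F\cL_\nu u]=\sigma^2-\Cov(F,\lambda u)\ge\tfrac12\sigma^2-\eta.
\end{equation}
Put $g_i=\nabla_iu(Y)$, $o_i=\sum_{j\sim i}|g_j-g_i|$ and
$n_i=\#\{j:j\sim i\}$, counting $j=i$. On $\cG_1$ we have
$n_i\le\bar n\le\Lambda$. By \eqref{eq:H2}, and Lemma~\ref{lem:bad} on
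$\cG_1^c$,
\begin{equation}\label{eq:o}
 \|\nabla^2u\|_2^2+L^{-2}\|\nabla u\|_2^2+\E\sum_in_i^4o_i^2
 \le\Lambda\sigma^2+\eta.
\end{equation}

\emph{Step 2: moving nearby particles together.}
Let $\theta:\R^d\to[0,1]$ be smooth, equal to one for $|y|\le2\ell$ and to zero
for $|y|\ge3\ell$, with $|\nabla\theta|\le C$. Interpolate the $g_j$ by
\[
 w(y;Y)=\sum_jP_j(y)g_j,\qquad
 P_j(y)=\frac{\theta(y-Y_j)}{\Theta(y)},\qquad
 \Theta(y)=\sum_{j}\theta(y-Y_{j}).
\]
Suppose $|y-Y_i|\le\ell+2$. Then $\Theta(y)\ge1$, and only indices $j\sim i$
contribute. Differentiation gives
\begin{align*}
 \nabla_yw&=\Theta^{-1}\sum_j(g_j-w)\otimes\nabla\theta(y-Y_j),\\
 \nabla_{Y_j}w&=\sum_mP_m\,u_{mj}-\Theta^{-1}(g_j-w)\otimes\nabla\theta(y-Y_j).
\end{align*}
It follows that
\begin{equation}\label{eq:w}
 |w-g_i|\le o_i,\qquad|\nabla_yw|\le Cn_io_i,\qquad
 \Bigl|\nabla_{Y_j}w-\sum_mP_mu_{mj}\Bigr|\le Co_i\one_{j\sim i}.
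\end{equation}
Put $w_i=w(x_i;Y)$. If $|x_i-x_j|\le2$, then $j\sim i$, and \eqref{eq:w} along
the segment between the two points gives
\begin{equation}\label{eq:wij}
 |w_i-w_j|\le Cn_io_i.
\end{equation}
We also have, for each $m$ and every configuration,
\begin{equation}\label{eq:col}
 \sum_iP_m(x_i)\le C_d.
\end{equation}
Indeed, cover the ball of radius $3\ell$ around $Y_m$ by $C_d$ sets of diameter
at most $\ell$. If one of these sets contains $n$ of the $x_i$, then
$\Theta\ge n$ at each of them.

Define the smooth vector field
\[
 \xi_i(x)=\E[w_i\mid x]=\int w(x_i;x+\omega)\prod_jk(\omega_j)\,d\omega_j.
\]
Its derivatives are
$\nabla_j\xi_i=\E[\one_{i=j}\nabla_yw(x_i;Y)+\nabla_{Y_j}w(x_i;Y)\mid x]$. By
Jensen's inequality and \eqref{eq:col},
\[
 \sum_i|w_i|^2\le C|\nabla u|^2,\qquad
 \sum_{i,j}\Bigl|\sum_mP_m(x_i)u_{mj}\Bigr|^2\le C|\nabla^2u|^2.
\]
Together with \eqref{eq:o}--\eqref{eq:wij}, this bounds the last three terms of
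$\|\xi\|_*^2$ in \eqref{eq:norm} by $\Lambda\sigma^2+\eta$.

\emph{Step 3: the joint divergence.}
Move each $x_i$ with velocity $w_i$ and each $Y_i$ with velocity $g_i$. Put
$s_i=(\nabla\log k)(Y_i-x_i)$. The divergence of this field with respect to the
joint law is
\[
 \mathcal D=\Delta u(Y)+\sum_i\bigl[(\dv_yw)(x_i;Y)+s_i\cdot(g_i-w_i)\bigr]
 -\sum_{i<j}\nabla\varphi(x_i-x_j)\cdot(w_i-w_j).
\]
That is,
$\E[\psi\,\mathcal D]=-\E\sum_i(w_i\cdot\nabla_{x_i}\psi+g_i\cdot\nabla_{Y_i}\psi)$
for smooth $\psi(x,Y)$. No boundary term appears, since $k$ vanishes at the
boundary of its support. Taking $\psi$ to depend only on $Y$, and then only on
$x$, gives
\begin{equation}\label{eq:two}
 \E[\mathcal D\mid Y]=\cL_\nu u,\qquad \E[\mathcal D\mid x]=\dv_\mu\xi.
\end{equation}

By \eqref{eq:w} and \eqref{eq:wij}, the terms of $\mathcal D$ that depend on
$x_i$ add up to at most $C(n_i^2+|s_i|)o_i$ in absolute value. For $Y\in\cG_1$,
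Lemma~\ref{lem:dob} gives $\E[|s_i|^2\mid Y]\le2\int|\nabla\log k|^2k\le C$,
and then
\[
 \Var(\mathcal D\mid Y)\le C\sum_in_i^4o_i^2.
\]
On $\cG_1^c$ we use $|\mathcal D-\Delta u|\le L^C|\nabla u|(1+\sum_i|s_i|)$. By
H\"older's inequality, with $\nabla u\in L^4$ from Lemma~\ref{lem:bad} and
$s_i\in L^8$, this event contributes at most $\eta$ to
$\E\Var(\mathcal D\mid Y)$. So \eqref{eq:o} yields
\begin{equation}\label{eq:fluct}
 \|\mathcal D-\cL_\nu u\|_2\le\Lambda\sigma+\eta.
\end{equation}
By \eqref{eq:two}, $\|\dv_\mu\xi\|_2\le\|\mathcal D\|_2\le\Lambda\sigma+\eta$.
With Step 2, this gives $\|\xi\|_*\le\Lambda\sigma+\eta$.

\emph{Step 4: conclusion.}
The function $f-F$ is orthogonal to all functions of $Y$. By \eqref{eq:two},
\[
 \E[F\cL_\nu u]=\E[F\mathcal D]
 =\E[f\dv_\mu\xi]-\E\bigl[(f-F)(\mathcal D-\cL_\nu u)\bigr].
\]
Combining this with \eqref{eq:main} and \eqref{eq:fluct}, we obtain
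\[
 \tfrac12\sigma^2\le\bigl(\cN(f)+\|f-F\|_2\bigr)(\Lambda\sigma+\eta)+\eta.
\]
The claim follows by Young's inequality.
\end{proof}

Proposition~\ref{prop:necas} follows from \eqref{eq:split} and
Lemmas~\ref{lem:local} and~\ref{lem:large}. This completes the proof of
Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x_{i,1}$ be the first coordinate of $x_i$, and consider the slowest
density mode
\[
 M(x)=\sum_i\cos(2\pi x_{i,1}/L).
\]
A translation by $L/2$ changes its sign, so $\mu M=0$. Lemma~\ref{lem:mom}
gives $\mu M^4\le CN^2$.

For a lower bound on the variance, let $\xi_i$ point in the first coordinate
direction, with component $\sin(2\pi x_{i,1}/L)$. Each particle is uniformly
distributed, so $\E_\mu[M\dv_\mu\xi]=-\E_\mu[\xi\cdot\nabla M]=\pi N/L$. Two
integrations by parts give
\[
 \E_\mu(\dv_\mu\xi)^2=\E_\mu\bigl[\tr((D\xi)^2)+\xi\cdot\nabla^2U\,\xi\bigr]
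 \le CN/L^2,
\]
because $|\xi_i-\xi_j|\le2\pi/L$ for interacting pairs, and the expected number
of such pairs is at most $CN$. By Cauchy-Schwarz, $\mu M^2\ge cN$.

Let $f$ be $M/(K\sqrt N)$ truncated to $[-1,1]$. If $K$ is a large enough
constant, the two moment bounds give $\mu f^2\ge c_0>0$. Also $f$ is symmetric,
$\mu f=0$ and $|\nabla f|\le C/L$. Take $\mu_0=(1+f)\mu$. Consider any of the
three processes, and let $X_0,X_t$ be the initial and final states of its
stationary version. The law $\mu_t$ reached from $\mu_0$ satisfies
\[
 2\TVs(\mu_t,\mu)\ge\mu_tf=\E[f(X_0)f(X_t)]\ge c_0-\E|f(X_t)-f(X_0)|.
\]

It remains to bound the last expectation. For exact HMC,
$\Pi|v\cdot\nabla f|\le C/L$, so it is at most $C/L$ times the expected
integration time. For the diffusion, its square is at most
$2t\,\mu|\nabla f|^2\le Ct/L^2$. For a chain as in (c), one step changes $f$ by
at most $C/(L\sqrt N)$. By the spectral theorem and the inequality
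$1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$, the square after $n$ steps is at most
$Cn/(NL^2)$. In each case the expectation is at most $c_0/2$ below the stated
threshold, if $c$ is small enough. The distance is then at least $c_0/4$, and we
take $c<c_0/4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e
and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1 (1994).

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack.
Variational methods for the kinetic Fokker-Planck equation. \emph{Anal. PDE} 17
(2024).

\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power and A.~Q.~Wang. Poincar\'e
inequalities for Markov chains: a meeting with Cheeger, Lyapunov and
Metropolis. arXiv:2208.05239.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI
for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).

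\bibitem{BPRSS} A.~Beskos, N.~Pillai, G.~Roberts, J.~M.~Sanz-Serna and
A.~Stuart. Optimal tuning of the hybrid Monte Carlo algorithm.
\emph{Bernoulli} 19 (2013).

\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai~Pra and G.~Posta. Spectral gap
estimates for interacting particle systems via a Bochner-type identity.
\emph{J. Funct. Anal.} 232 (2006).

\bibitem{BR} N.~Bou-Rabee. Breaking Resonance: Square-root acceleration for
Metropolis-adjusted randomized Hamiltonian Monte Carlo. arXiv:2611.32322.

\bibitem{PP} N.~Bou-Rabee. Persistence Pays: Square-root condition-number
dependence for Metropolis-adjusted kinetic Langevin Monte Carlo with a
non-reversibly updated accept/reject uniform. arXiv:2610.35781.

\bibitem{BD} R.~Bubley and M.~Dyer. Path coupling: a technique for proving
rapid mixing in Markov chains. \emph{Proc. FOCS} (1997).

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang. On explicit $L^2$-convergence rate
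estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.}
247 (2023).

\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. Accelerated
high-accuracy sampling from a warm start via the proximal bouncy particle
sampler. arXiv:2609.06905.

\bibitem{CG} M.~Creutz and A.~Gocksch. Higher-order hybrid Monte Carlo
algorithms. \emph{Phys. Rev. Lett.} 63 (1989).

\bibitem{DKPR} S.~Duane, A.~D.~Kennedy, B.~J.~Pendleton and D.~Roweth. Hybrid
Monte Carlo. \emph{Phys. Lett. B} 195 (1987).

\bibitem{DL} F.~J.~Dyson and A.~Lenard. Stability of matter. I. \emph{J. Math.
Phys.} 8 (1967).

\bibitem{EL} A.~Eberle and F.~L\"orler. Space-time divergence lemmas and
optimal non-reversible lifts of diffusions on Riemannian manifolds with
boundary. arXiv:2412.16710.

\bibitem{GK} C.~Gruber and H.~Kunz. General properties of polymer systems.
\emph{Comm. Math. Phys.} 22 (1971).

\bibitem{GOVW} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg. A
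two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic
limit. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).

\bibitem{HLW} E.~Hairer, C.~Lubich and G.~Wanner. \emph{Geometric Numerical
Integration}, 2nd ed. Springer, 2006.

\bibitem{KMM} R.~Kannan, M.~W.~Mahoney and R.~Montenegro. Rapid mixing of
several Markov chains for a hard-core model. \emph{Proc. ISAAC} (2003).

\bibitem{KP} A.~D.~Kennedy and B.~Pendleton. Cost of the generalised hybrid
Monte Carlo algorithm for free field theory. \emph{Nuclear Phys. B} 607 (2001).

\bibitem{Krauth} W.~Krauth. Hamiltonian Monte Carlo vs.\ event-chain Monte
Carlo: an appraisal of sampling strategies beyond the diffusive regime.
Preprint (2024).

\bibitem{LW} J.~Lu and L.~Wang. On explicit $L^2$-convergence rate estimate for
piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl.
Probab.} 32 (2022).

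\bibitem{LY} S.~L.~Lu and H.-T.~Yau. Spectral gap and logarithmic Sobolev
inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.} 156
(1993).

\bibitem{LS} M.~L\"uscher and S.~Schaefer. Non-renormalizability of the HMC
algorithm. \emph{J. High Energy Phys.} (2011).

\bibitem{MHF} B.~Mehlig, D.~W.~Heermann and B.~M.~Forrest. Hybrid Monte Carlo
method for condensed-matter systems. \emph{Phys. Rev. B} 45 (1992).

\bibitem{MSSW} S.~Mitra, V.~Srinivasan, X.~Wang and A.~Wibisono. Accelerated
mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902.

\bibitem{Necas} J.~Ne\v cas. \emph{Les m\'ethodes directes en th\'eorie des
\'equations elliptiques}. Masson, 1967.

\bibitem{Penrose} O.~Penrose. Convergence of fugacity expansions for classical
systems. In \emph{Statistical Mechanics: Foundations and Applications}.
Benjamin, 1967.

\bibitem{Yoshida} H.~Yoshida. Construction of higher order symplectic
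integrators. \emph{Phys. Lett. A} 150 (1990).

\end{thebibliography}
\end{document}
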